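# The exponent 4/3 for discrete lattice orbits in arbitrary planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y\subset\mathbb R^2$ be a discrete orbit of a non-uniform lattice in $\mathrm{SL}_2(\mathbb R)$. Under spectral hypotheses, Burrin, Nevo, Rühr and Weiss counted the points of $Y$ in a dilate $RS$ with error $O(R^{8/5})$ for sectors, $O(R^{12/7+\varepsilon})$ for smooth star bodies and $O(R^{7/4+\varepsilon})$ for Lipschitz star bodies. We replace all three bounds by $O(R^{4/3})$, which was previously known only for centred ellipses. Our result holds for every bounded set with rectifiable boundary and for every lattice, with one secondary term for each exceptional pole. We also show that the error is $O(R\log R)$ in root mean square over $R$.

## 1. Introduction

Let $G=\mathrm{SL}_2(\mathbb R)$, with operator norm $\|\cdot\|$. Let $\Gamma\subset G$ be a non-uniform lattice and $Y=\Gamma v\subset\mathbb R^2\setminus\{0\}$ a discrete orbit. Thus $v$ is fixed by a nontrivial unipotent element of $\Gamma$, and every bounded set contains finitely many points of $Y$. The orbit has a density $d_Y>0$ per unit area [V89].

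The Eisenstein series
$$E(g,s)=\sum_{y\in Y}|gy|^{-2s}$$
continues meromorphically in $s$. Let $1=s_0>s_1>\dots>s_J>\frac12$ be its poles in $\operatorname{Re}s>\frac12$. The case $J=0$ is called *trivial residual spectrum*.

We write $|S|$ for area and $B_r$ for the closed disc of radius $r$ about $0$.

### Previous results

To my knowledge, the best error terms for $\#(Y\cap RS)$ for a given orbit of a general lattice are the following.

| Shape $S$ | Hypothesis | Error | Source |
|---|---|---|---|
| centred disc or ellipse | none (secondary terms if $J>0$) | $R^{4/3}$ | Good [G]; Sarnak, in [V92, Remark 1.12]; [BNRW, Thm. 4.1] |
| sector | $(\ast)$ | $R^{8/5}$ | [BNRW, Thm. 2.6] |
| smooth star body | $(\ast)$ | $R^{12/7+\varepsilon}$ | [BNRW, Thm. 2.6] |
| piecewise Lipschitz star body | $\Gamma$ tempered | $R^{7/4+\varepsilon}$ | [BNRW, Thm. 2.7] |

Here $(\ast)$ means that $-I\in\Gamma$ and that no twisted Eisenstein series attached to $Y$ has a pole in $(\frac12,1)$. For non-tempered $\Gamma$, the last exponent depends on the spectral gap.

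For congruence groups, arithmetic methods give more; see [BF]. More is also known when $Y$ is replaced by $gY$ for *almost every* $g$. After work of Burrin and Fairchild [BF], Kelmer and Yu [KY] obtained the error $O(R^{1+\varepsilon})$ for increasing families of sets when there are no exceptional poles. See also Voskou [Vo] for discs. These results do not apply to any specified $g$.

### New results

From now on, implied constants depend only on $\Gamma$ and $Y$ unless indicated.

For $L\ge1$, call a Borel set $S\subset B_1$ **$L$-regular** if
$$|\{x:\operatorname{dist}(x,\partial S)\le\delta\}|\le L\delta\qquad(0<\delta\le1).$$
After rescaling, this covers every bounded Borel set whose boundary lies in finitely many rectifiable curves. The set need not be star-shaped or connected, and need not contain $0$.

**Theorem 1.** *Let $S$ be $L$-regular, let $g\in G$, and put $\Lambda=L\|g\|$. There are numbers $\kappa_j=\kappa_j(g,S)$, with $\kappa_0=d_Y|S|$ and $|\kappa_j|\ll\Lambda^{2-2s_j}$, such that*
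$$\Delta(R):=\#(gY\cap RS)-\sum_{j=0}^J\kappa_jR^{2s_j}$$
*satisfies*
$$|\Delta(R)|\ll\Lambda^{2/3}R^{4/3}\qquad(R\ge\Lambda).$$
*In particular, if $J=0$ then $\#(Y\cap RS)=d_Y|S|R^2+O_S(R^{4/3})$.*

This lowers each of $8/5$, $12/7+\varepsilon$ and $7/4+\varepsilon$ to $4/3$, under weaker hypotheses. It does not improve the pointwise exponent for the disc. On average over $R$ we obtain square-root cancellation, up to a logarithm, for every orbit and every such shape.

**Theorem 2.** *In the setting of Theorem 1,*
$$\frac1R\int_R^{2R}|\Delta(r)|^2\,dr\ll\Lambda^2R^2\log^2(2R)\qquad(R\ge\Lambda).$$

The power $R^2$ is best possible in this generality. Take for $Y$ the primitive vectors of $\mathbb Z^2$, so that $J=0$, and let $S=[-\frac12,\frac12]^2$. On each interval $2n\le r<2n+2$ the count is constant, while the main term has derivative $\asymp r$. Hence the mean square is $\gg R^2$.

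The uniformity in $g$ gives a bound for all convex sets containing the origin.

**Corollary 3.** *Let $C$ be a compact convex set containing $0$, of minimal width $w\ge1$. Then*
$$\#(Y\cap C)=d_Y|C|\,\bigl(1+O(w^{-\vartheta})\bigr),$$
*where $\vartheta=2/3$ if $J=0$, and $\vartheta=\min(2/3,\,2-2s_1)$ otherwise. In particular, if $J=0$, every closed sector of radius $R$ and angle $\beta\in[\pi/R,\pi]$ contains*
$$\tfrac12d_Y\beta R^2+O(\beta^{1/3}R^{4/3})$$
*points of $Y$.*

This is an asymptotic formula as soon as $\beta R\to\infty$. The scale $1/R$ is optimal: by Lemma 4(a), for small $c>0$ and large $R$, the sector of angle $c/R$ about $v$ contains just one point of $Y$.

The saddle connection holonomy vectors of a Veech surface form a finite union of discrete orbits [V89], so all three results apply to them. For triangle groups, including the Veech groups of the double regular $n$-gons, $J=0$ by results of Sarnak and Zograf; see [BNRW, §2].

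### Method

In [BNRW] the shape is expanded in angular Fourier modes, and each mode is estimated separately. We estimate all modes together.

The class of test functions of a given frequency on an annulus is essentially preserved by a fixed neighbourhood of the identity in $G$. We may therefore average over that neighbourhood at no cost. This turns a variance bound on $G/\Gamma$ into a bound at each point (Proposition 6).

The averaging idea is adapted from Bernstein and Reznikov's work on Sobolev norms of automorphic functionals [BR]. The variance bound is known; see the inner product formula in [KY] and the references there. We prove the form we need using the wave equation, in the spirit of Lax and Phillips [LP].

## 2. Two geometric facts

Give $X=G/\Gamma$ its invariant probability measure. Fix a Haar measure $du$ on $G$, and put $U=\{u\in G:\|u\|\le e\}$. Note that $\|u^{-1}\|=\|u\|$.

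**Lemma 4.** *The following hold uniformly in $g\in G$.*

*(a) There is $\epsilon_0>0$ such that $y,y'\in gY$ and $|\det(y,y')|<\epsilon_0$ imply $y'=\pm y$. Consequently, for $r\ge1$ the arguments of distinct points of $gY\cap B_r$ are $\gg r^{-2}$ apart, and $\#(gY\cap B_r)\ll r^2$.*

*(b) For measurable $\varphi\ge0$ on $X$, we have $\int_U\varphi(ug\Gamma)\,du\ll\|g\|^2\int_X\varphi$.*

*Proof.* (a) We may assume $g=I$ and $y=v$. The group $\Gamma$ contains a map $x\mapsto x+\alpha\det(v,x)v$ with $\alpha\ne0$. If $c=\det(v,y')\ne0$, a power of this map sends $y'$ to a point of $Y$ of norm $O(|c|)$. Hence $|c|\gg1$.

If $c=0$, then $y'=\gamma v=\lambda v$ with $\gamma\in\Gamma$. So $\lambda^nv\in Y$ for all $n\in\mathbb Z$, which forces $\lambda=\pm1$. The consequences follow from $|\det(y,y')|=|y||y'||\sin\angle(y,y')|$.

(b) Put $\eta=\|g\|$ and $\Sigma=\{\gamma\in\Gamma:\|g\gamma g^{-1}\|\le e^2\}$. The map $u\mapsto ug\Gamma$ is at most $\#\Sigma$ to one on $U$, so it suffices to show that $\#\Sigma\ll\eta^2$.

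Write $g=k'\operatorname{diag}(\eta^{-1},\eta)k$ with $k,k'\in\mathrm{SO}(2)$. For $\gamma\in\Sigma$,
$$k\gamma k^{-1}=\begin{pmatrix}a&\eta^2b\\ \eta^{-2}c&d\end{pmatrix},\qquad a,b,c,d=O(1).$$
Split $\Sigma$ into $O(\eta^2)$ classes, in each of which the direction of $(b,d)$ varies by at most $\eta^{-2}$. For $\gamma_1,\gamma_2$ in one class, the upper right entry of $k\gamma_1^{-1}\gamma_2k^{-1}$ is $\eta^2(d_1b_2-b_1d_2)=O(1)$. The other entries are also $O(1)$. Since $\Gamma$ is discrete, each class has $O(1)$ elements. ∎

## 3. The spectral input

For $f\in\mathcal D=C_c^\infty(\mathbb R^2\setminus\{0\})$ put
$$\Theta f(g\Gamma)=\sum_{y\in Y}f(gy).$$
This is a smooth function on $X$. It has compact support because $\operatorname{Stab}_G(v)/\operatorname{Stab}_\Gamma(v)$ is compact. The map $\Theta$ is $G$-equivariant: $\Theta(f\circ u^{-1})(ux)=\Theta f(x)$.

With $\mathsf H,\mathsf E,\mathsf F$ the standard basis of $\mathfrak{sl}_2$, normalise the Casimir operator as
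$$\Omega=\mathsf H^2+2\mathsf{EF}+2\mathsf{FE}+1.$$
A direct computation shows that $\Omega$ acts on $\mathcal D$ as $(x_1\partial_1+x_2\partial_2+1)^2$.

We use three classical facts. The first follows by unfolding. The other two belong to Selberg's spectral decomposition; see [B, §§16–17] and [I, Ch. 7].

* **(S1)** $\int_X\Theta f=d_Y\int_{\mathbb R^2}f$, and $\Theta f$ is orthogonal to the cuspidal subspace of $L^2(X)$.
* **(S2)** The orthogonal complement of the cuspidal subspace is the orthogonal sum of the constants, finitely many complementary series representations, and a direct integral $\mathcal H_c$ of unitary principal series. On $\mathcal H_c$ the operator $\Omega$ is self-adjoint and nonpositive. Each of the other summands is generated by an $\mathrm{SO}(2)$-fixed Laplace eigenfunction of eigenvalue $s(1-s)$, with $\frac12<s\le1$, and on it $\Omega=(2s-1)^2$.
* **(S3)** For radial $f$, the component of $\Theta f$ orthogonal to $\mathcal H_c$ is a linear combination of the residues of $E(\cdot,s)$ at $s_0,\dots,s_J$.

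Let $P$ be the orthogonal projection onto $\mathcal H_c$. Let $P_j$ be the projection onto the sum of the summands in (S2) with $s=s_j$.

Summands with $s\notin\{s_0,\dots,s_J\}$ are orthogonal to $\Theta(\mathcal D)$. Indeed, by (S3) and averaging over $\mathrm{SO}(2)$, the generator of such a summand is orthogonal to every $\Theta f$. By equivariance, so are its translates. Hence
$$\Theta f=\sum_{j=0}^JP_j\Theta f+P\Theta f,\qquad P_0\Theta f=d_Y\int f. \tag{1}$$

The projections commute with $G$, and hence with Lie derivatives. By the local Sobolev inequality, every term in (1) is a smooth function on $X$, and its value at a given point is a distribution in $f$.

**Lemma 5.** *For $f\in\mathcal D$ and $r>0$,*
$$\|P\Theta f\|_{L^2(X)}\ll\|f\|_{L^2(\mathbb R^2)},\qquad P_j\Theta\bigl(f(\cdot/r)\bigr)=r^{2s_j}P_j\Theta f .$$

*Proof.* Put $f_\tau(x)=e^{-\tau}f(e^{-\tau}x)$ and $V(\tau)=\Theta f_\tau$. Then $\|f_\tau\|_2=\|f\|_2$ and $\partial_\tau^2f_\tau=\Omega f_\tau$. So $V$ is a smooth curve in $L^2(X)$ satisfying $V''=\Omega V$.

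If $\tau$ is sufficiently negative, Lemma 4(a) shows that each $gY$ has at most two points in the support of $f_\tau$. Then $|\Theta f_\tau|^2\le2\Theta(|f_\tau|^2)$, and (S1) gives
$$\|V(\tau)\|_2^2\le2d_Y\|f\|_2^2. \tag{2}$$

The curve $P_jV$ satisfies $(P_jV)''=(2s_j-1)^2P_jV$ and is bounded as $\tau\to-\infty$. Therefore $P_jV(\tau)=e^{(2s_j-1)\tau}P_jV(0)$. This is the second assertion.

On $\mathcal H_c$ write $\Omega=-\mathcal A^2$ with $\mathcal A\ge0$. Then
$$PV(\tau+\sigma)+PV(\tau-\sigma)=2\cos(\sigma\mathcal A)\,PV(\tau).$$
To see this, project onto any bounded spectral interval of $\mathcal A$. Both sides then solve the same linear second-order differential equation in $\sigma$, with the same initial data.

Taking $\sigma=\tau$ gives $\|PV(0)\|_2\le2\|V(\tau)\|_2+\|V(2\tau)\|_2$. Now take $\tau$ sufficiently negative and apply (2). ∎

## 4. From the variance to a bound at every point

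Fix $g\in G$ and put $\eta=\|g\|$. Identify $\mathbb R^2$ with $\mathbb C$. Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and give the cylinder $\mathcal C=\mathbb R\times\mathbb T$ its flat metric and the measure $d\rho\,d\theta$.

For a function $F$ on $\mathcal C$ and $r>0$, define
$$F^{(r)}(re^{\rho+i\theta})=F(\rho,\theta),\qquad N_r(F)=\sum_{y\in gY}F^{(r)}(y).$$
For $F\in C_c^\infty(\mathcal C)$ put
$$\mu_j(F)=(P_j\Theta F^{(1)})(g\Gamma),\qquad D_r(F)=(P\Theta F^{(r)})(g\Gamma).$$
By (1) and Lemma 5,
$$N_r(F)=\sum_{j=0}^Jr^{2s_j}\mu_j(F)+D_r(F). \tag{3}$$

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-2,2]$ and is supported in $[-3,3]$. The following is the main estimate.

**Proposition 6.** *For $r>0$, $t\in\mathbb R$, $Q\ge\max(1,|t|)$ and $h\in C^\infty(\mathbb T)$,*
$$\bigl|D_r\bigl(\chi(\rho)e^{it\rho}h(\theta)\bigr)\bigr|^2\ll\eta^2r^2\bigl(Q\|h\|_2^2+Q^{-1}\|h'\|_2^2\bigr).$$

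*Proof.* Let $f=(\chi e^{it\rho}h)^{(r)}$ and $\mathcal N=\|h\|_2^2+Q^{-2}\|h'\|_2^2$.

For $u\in U$ write $u^{-1}e^{i\theta}=e^{b(\theta)+i\psi(\theta)}$. Uniformly in $u$, we have $|b|\le1$ and $|b'|\ll1$, and $\psi$ is a diffeomorphism of $\mathbb T$ with $\psi'=e^{-2b}\asymp1$. By linearity of $u$,
$$f\circ u^{-1}=(e^{it\rho}\Phi_u)^{(r)},\qquad \Phi_u(\rho,\theta)=\chi(\rho+b(\theta))\,e^{itb(\theta)}\,h(\psi(\theta)).$$
The function $\Phi_u$ is supported in $|\rho|\le4$. Since $Q\ge\max(1,|t|)$, the chain rule gives
$$\|\partial_\rho^a\Phi_u\|_2^2+Q^{-2}\|\partial_\rho^a\partial_\theta\Phi_u\|_2^2\ll\mathcal N\qquad(a=0,1). \tag{4}$$

Expand $\Phi_u$ in a Fourier series on $[-2\pi,2\pi]\times\mathbb T$:
$$\Phi_u=\sum_{l,n\in\mathbb Z}c_{l,n}(u)\,e^{il\rho/2+in\theta}.$$
Put $W_{l,n}=(1+l^2)(1+n^2/Q^2)$. Parseval's identity with (4), and direct summation, give
$$\sum_{l,n}W_{l,n}|c_{l,n}(u)|^2\ll\mathcal N,\qquad\sum_{l,n}W_{l,n}^{-1}\ll Q. \tag{5}$$

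Fix $\chi_1\in C_c^\infty((-2\pi,2\pi))$ equal to $1$ on $[-4,4]$, and let
$$f_{l,n}=\bigl(\chi_1(\rho)e^{i(t+l/2)\rho+in\theta}\bigr)^{(r)}.$$
These functions do not depend on $u$, and $\|f_{l,n}\|_{L^2(\mathbb R^2)}\ll r$. We have $f\circ u^{-1}=\sum c_{l,n}(u)f_{l,n}$, with convergence in $\mathcal D$.

By equivariance, Cauchy–Schwarz and (5), for every $u\in U$,
$$|P\Theta f(g\Gamma)|^2=|P\Theta(f\circ u^{-1})(ug\Gamma)|^2\ll\mathcal N\sum_{l,n}W_{l,n}^{-1}\,|P\Theta f_{l,n}(ug\Gamma)|^2 .$$
The left side does not depend on $u$. Integrate over $U$ and apply Lemma 4(b), Lemma 5 and (5):
$$|P\Theta f(g\Gamma)|^2\ll\mathcal N\eta^2\sum_{l,n}W_{l,n}^{-1}\|f_{l,n}\|_2^2\ll\mathcal N\eta^2r^2Q.\qquad∎$$

## 5. Smooth test functions

For $T\ge1$, $p\in\{1,2\}$ and $H\in C_c^\infty(\mathcal C)$, put
$$\|H\|_{p,T}=\|H\|_p+T^{-2}\bigl(\|\partial_\rho^2H\|_p+\|\partial_\theta^2H\|_p\bigr).$$

**Proposition 7.** *Let $H$ be smooth and supported in $|\rho|\le1$. For $r>0$, $T\ge1$ and $0\le j\le J$,*
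$$|D_r(H)|\ll\eta rT\,\|H\|_{2,T}, \tag{6}$$
$$\Bigl(\int_1^2|D_{\lambda r}(H)|^2d\lambda\Bigr)^{1/2}\ll\eta rT^{1/2}\,\|H\|_{2,T}, \tag{7}$$
$$|\mu_j(H)|\ll(\eta T)^{2-2s_j}\,\|H\|_{1,T}. \tag{8}$$

*Proof of (6) and (7).* Put
$$h_t(\theta)=\int H(\rho,\theta)e^{-it\rho}d\rho,\qquad a(t)=D_r(\chi e^{it\rho}h_t).$$
For $1\le\lambda\le2$, the function $H(\rho-\log\lambda,\theta)$ is supported where $\chi=1$. Fourier inversion, which converges with all derivatives, therefore gives
$$D_{\lambda r}(H)=D_r\bigl(H(\rho-\log\lambda,\theta)\bigr)=\frac1{2\pi}\int\lambda^{-it}a(t)\,dt. \tag{9}$$

Apply Proposition 6 with $Q=(T^2+t^2)^{1/2}$. Using $Q\ge T$ and then Plancherel's theorem,
$$\begin{aligned}\int\Bigl(1+\frac{t^2}{T^2}\Bigr)|a(t)|^2dt&\ll\frac{\eta^2r^2}{T^3}\int\bigl(Q^4\|h_t\|_2^2+Q^2\|h_t'\|_2^2\bigr)dt\\&\ll\frac{\eta^2r^2}{T^3}\,\|(T^2-\partial_\rho^2-\partial_\theta^2)H\|_2^2\ \le\ \eta^2r^2T\,\|H\|_{2,T}^2 .\end{aligned}$$
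Now (7) follows from (9) by Plancherel's theorem in $\log\lambda$. Estimate (6) follows from (9) at $\lambda=1$ by Cauchy–Schwarz, since $\int(1+t^2/T^2)^{-1}dt=\pi T$.

*Proof of (8).* First consider a product $\chi h=\chi(\rho)h(\theta)$, normalised so that $\|h\|_1+T^{-2}\|h''\|_1=1$. Then $|\hat h(n)|\ll(1+n^2/T^2)^{-1}$, so
$$T\|h\|_2^2+T^{-1}\|h'\|_2^2\ll T^2.$$
Proposition 6 with $t=0$ and $Q=T$ gives $|D_r(\chi h)|\ll\eta rT$.

Next we bound $N_r(\chi h)$ directly, for $r\ge1$. By Lemma 4(a), the arguments $\theta_y$ of the points $y\in gY\cap B_{e^3r}$ lie in disjoint arcs $I_y$ of length $\asymp r^{-2}$. As in Gallagher's proof of the large sieve, we sum the inequalities
$$|h(\theta_y)|\le|I_y|^{-1}\int_{I_y}|h|+\int_{I_y}|h'|.$$
Since $h'$ has mean zero, $\|h'\|_1\ll\|h''\|_1\le T^2$. Thus $|N_r(\chi h)|\ll r^2+T^2$.

Insert these two bounds in (3), with $r=2^m\eta T$ for $m=0,\dots,J$. We obtain
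$$\sum_{j=0}^J4^{ms_j}\,(\eta T)^{2s_j}\mu_j(\chi h)=O\bigl((\eta T)^2\bigr)\qquad(0\le m\le J).$$
The matrix $(4^{ms_j})_{m,j}$ is a fixed invertible Vandermonde matrix. Inverting it and removing the normalisation, we get
$$|\mu_j(\chi h)|\ll(\eta T)^{2-2s_j}\bigl(\|h\|_1+T^{-2}\|h''\|_1\bigr). \tag{10}$$

It remains to pass to general $H$. By Lemma 5, $\mu_j(F(\rho-a,\theta))=e^{2s_ja}\mu_j(F)$ for $F\in C_c^\infty(\mathcal C)$. Differentiating at $a=0$ shows that $\mu_j$ annihilates $(\partial_\rho+2s_j)F$. Put
$$h(\theta)=\frac{\int H(\rho,\theta)e^{2s_j\rho}d\rho}{\int\chi(\rho)e^{2s_j\rho}d\rho},\qquad F(\rho,\theta)=e^{-2s_j\rho}\int_{-\infty}^\rho(H-\chi h)(\sigma,\theta)\,e^{2s_j\sigma}d\sigma.$$
The choice of $h$ makes $F$ compactly supported, and $H-\chi h=(\partial_\rho+2s_j)F$. Hence $\mu_j(H)=\mu_j(\chi h)$. Since $\|h\|_1+T^{-2}\|h''\|_1\ll\|H\|_{1,T}$, estimate (10) gives (8). ∎

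## 6. Counting in one annulus

Fix a smooth $\omega:\mathbb R\to[0,1]$, supported in $(-1,1)$, with $\sum_{k\in\mathbb Z}\omega(\rho+k)=1$.

**Proposition 8.** *Let $A\subset\mathcal C$ be a Borel set and $M\ge1$. Suppose that*
$$\bigl|\{z=(\rho,\theta):|\rho|\le1,\ \operatorname{dist}(z,\partial A)\le\delta\}\bigr|\le M\delta\qquad(0<\delta\le1). \tag{11}$$
*Put $F=\omega(\rho)1_A$. There are numbers $m_j$, with $m_0=d_Y\int_{\mathbb R^2}F^{(1)}$ and $|m_j|\ll(\eta M)^{2-2s_j}$, such that $\Delta_A(r)=N_r(F)-\sum_jm_jr^{2s_j}$ satisfies, for $r\ge\eta M$,*
$$|\Delta_A(r)|\ll(\eta M)^{2/3}r^{4/3}, \tag{12}$$
$$\Bigl(\int_1^2|\Delta_A(\lambda r)|^2d\lambda\Bigr)^{1/2}\ll\eta r\bigl(M+M^{1/2}\log(2r)\bigr). \tag{13}$$

*Proof.* In this proof $T$ and $T'$ range over $1,2,4,\dots$.

*Smoothing.* Fix a smooth $\phi\ge0$ of integral $1$, supported in the disc of radius $\frac12$, and put $\phi_T(z)=T^2\phi(Tz)$. Define
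$$A_T^+=\{z:\operatorname{dist}(z,A)\le\tfrac1{2T}\},\qquad A_T^-=\{z:\operatorname{dist}(z,\mathcal C\setminus A)>\tfrac1{2T}\},$$
and let $F_T^\pm=\omega\cdot(1_{A_T^\pm}*\phi_T)$. These functions have three properties:

* $0\le F_T^-\le F\le F_T^+\le1$;
* their second derivatives are $O(T^2)$;
* they equal $F$ at distance greater than $1/T$ from $\partial A$.

Let $H_1^\pm=F_1^\pm$, and $H_T^\pm=F_T^\pm-F_{T/2}^\pm$ for $T\ge2$. If $H$ is one of $H_T^+$, $H_T^-$ and $F_T^+-F_T^-$, then by (11) its support has area $O(M/T)$. Hence
$$\|H\|_{1,T}\ll M/T,\qquad\|H\|_{2,T}\ll(M/T)^{1/2}. \tag{14}$$

*The main terms.* By (8), each such $H$ satisfies $|\mu_j(H)|\ll(\eta T)^{2-2s_j}M/T$. Since $s_j>\frac12$, this decays geometrically along powers of two. Thus $\mu_j(F_T^+)$ and $\mu_j(F_T^-)$ converge to a common limit $m_j$, and
$$|\mu_j(F_T^\pm)-m_j|\ll(\eta T)^{2-2s_j}M/T. \tag{15}$$
The value of $m_0$ follows from (1). To bound $m_j$, take $T\asymp M$ in (15) and apply (8) with $\|F_T^+\|_{1,T}\ll1$.

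*The error.* Suppose $T\le r/\eta$. Then $r^{2s_j}(\eta T)^{2-2s_j}\le r^2$. Since $N_r(F)$ lies between $N_r(F_T^-)$ and $N_r(F_T^+)$, equations (3) and (15) give
$$|\Delta_A(r)|\ll\frac{r^2M}{T}+\sum_\pm\sum_{T'\le T}|D_r(H_{T'}^\pm)|. \tag{16}$$
By (6) and (14), the right side is
$$\ll \frac{r^2M}{T}+\eta r(MT)^{1/2}.$$
Take for $T$ the largest power of two not exceeding $M^{1/3}(r/\eta)^{2/3}$. Then $1\le T\le r/\eta$, because $r\ge\eta M$. This gives (12).

For (13), take instead the largest power of two $T\le r/\eta$, and use (16) with $\lambda r$ in place of $r$. The first term is $O(\eta rM)$. There are $O(\log(2r))$ other terms. By (7) and (14), each has norm $O(\eta rM^{1/2})$ in $L^2([1,2],d\lambda)$. ∎

## 7. Proofs of the main results

*Proof of Theorems 1 and 2.* For each integer $k\ge0$ let
$$A_k=\{(\rho,\theta):e^{\rho-k+i\theta}\in S\},\qquad F_k=\omega1_{A_k},\qquad M_k=e^{k+4}L.$$

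We first check (11) for $A_k$ and $M_k$. The map $(\rho,\theta)\mapsto e^{\rho-k+i\theta}$ is a diffeomorphism onto $\mathbb R^2\setminus\{0\}$ that scales lengths by $e^{\rho-k}$. It sends the set in (11) into the $e^{2-k}\delta$-neighbourhood of $\partial S$. If $e^{2-k}\delta\le1$, the set in (11) therefore has area at most
$$e^{2k+2}\cdot Le^{2-k}\delta=M_k\delta.$$
Otherwise $M_k\delta>e^6>4\pi$, and (11) is trivial.

Let $m_{j,k}$ be the numbers that Proposition 8 attaches to $A_k$, and put
$$\kappa_j=\sum_{k\ge0}e^{-2ks_j}m_{j,k}.$$
Since $\Lambda=\eta L$, we have
$$|e^{-2ks_j}m_{j,k}|\ll\Lambda^{2-2s_j}e^{-(4s_j-2)k}. \tag{17}$$
So the series converges, and $|\kappa_j|\ll\Lambda^{2-2s_j}$.

As $S\subset B_1$, we have $1_{RS}=\sum_{k\ge0}F_k^{(Re^{-k})}$ on $\mathbb R^2\setminus\{0\}$. It follows that $\kappa_0=d_Y|S|$ and
$$\Delta(R)=\sum_{k\ge0}\Delta_{A_k}(Re^{-k}).$$

Let $R\ge\Lambda$, and let $k_0$ be the least $k\ge0$ with $Re^{-k}<\eta M_k$. Then $e^{2k_0}\asymp R/\Lambda$.

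For $1\le\lambda\le2$, the terms with $k\ge k_0$ together count points of $gY$ in a disc of radius $O(\sqrt{\Lambda R})$, with total weight at most $1$ at each point. By Lemma 4(a) and (17),
$$\sum_{k\ge k_0}|\Delta_{A_k}(\lambda Re^{-k})|\ll\Lambda R+\sum_{j=0}^J\Lambda^{2-2s_j}R^{2s_j}(R/\Lambda)^{1-2s_j}\ll\Lambda R .$$

For $k<k_0$ we may use (12). This gives
$$|\Delta(R)|\ll\Lambda R+\sum_{k<k_0}(\Lambda e^k)^{2/3}(Re^{-k})^{4/3}\ll\Lambda^{2/3}R^{4/3},$$
which proves Theorem 1.

Using (13) instead, together with $k_0\ll\log(2R)$, we get
$$\Bigl(\int_1^2|\Delta(\lambda R)|^2d\lambda\Bigr)^{1/2}\ll\Lambda R+\sum_{k<k_0}\Lambda R\bigl(1+e^{-k/2}\log(2R)\bigr)\ll\Lambda R\log(2R).$$
This proves Theorem 2. ∎

*Proof of Corollary 3.* Let $\ell$ be the diameter of $C$. Choose a rotation $k$ that makes a chord of length $\ell$ horizontal, and let $w'$ be the vertical width of $kC$. Then $w\le w'\le\ell$, and convexity gives $|C|\ge\ell w'/2$. Since $0\in C$, we have $kC\subset[-\ell,\ell]\times[-w',w']$. Put
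$$g=\operatorname{diag}\bigl(\sqrt{w'/\ell},\sqrt{\ell/w'}\bigr)k,\qquad R=16\sqrt{\ell w'},\qquad S=R^{-1}gC.$$

The set $S$ is a convex subset of $B_1$. The $\delta$-neighbourhood of its boundary thus has area at most $4\pi\delta+\pi\delta^2$, so $S$ is $16$-regular. With $\Lambda=16\|g\|$ we have $R/\Lambda=w'\ge1$. Theorem 1 gives
$$\#(Y\cap C)=\#(gY\cap RS)=d_Y|C|+O\Bigl(R^2(w')^{-2/3}+R^2\sum_{j=1}^J(w')^{-(2-2s_j)}\Bigr).$$
Since $R^2\ll|C|$ and $w'\ge w$, the first assertion follows.

A sector of radius $R$ and angle $\beta\le\pi$ contains a disc of radius
$$\frac{R\sin(\beta/2)}{1+\sin(\beta/2)}\ge\frac{\beta R}{2\pi}.$$
Its width is therefore at least $\beta R/\pi$, which gives the second assertion. ∎
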